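# A short proof of Popov's theorem on cross-sections in semisimple groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popov proved that the adjoint quotient of a semisimple group has a cross-section if and only if the universal covering of the group is bijective. We give a short proof, uniform in the characteristic, by comparing orders of vanishing at one point of a curve. The same computation shows that a section exists only when the group is simply connected.

## 1. Introduction

Let $k$ be an algebraically closed field and $p$ its characteristic exponent, so $p=1$ in characteristic $0$. Let $G$ be a connected semisimple group of rank $r$ over $k$. Let $\tau\colon\widehat G\to G$ be its universal covering, that is, the central isogeny with $\widehat G$ simply connected. Let $k[G]^G$ be the algebra of class functions, and let
$$\pi\colon G\longrightarrow G/\!\!/G=\operatorname{Spec}k[G]^G$$
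be the quotient morphism, which is surjective. A conjugacy class, or any of its elements, is *regular* if the class has maximal dimension.

A *cross-section* is a closed irreducible subvariety of $G$ that meets every fibre of $\pi$ in exactly one point. A *section* is a morphism $\sigma\colon G/\!\!/G\to G$ with $\pi\sigma=\mathrm{id}$. The image of a section is irreducible and equals the closed set $\{g:\sigma\pi(g)=g\}$, so it is a cross-section.

**Theorem.**

1. *$G$ contains a cross-section if and only if $\tau$ is bijective.*
2. *The image of any section of $\pi$ meets every regular conjugacy class and no other conjugacy class.*
3. *$\pi$ has a section if and only if $\tau$ is an isomorphism.*

### Previous work

Steinberg [S] constructed a section for simply connected $G$. Grothendieck asked what happens for other groups [GS, pp. 240–241]. Popov answered by proving (1) and (2), which together form the main theorem of [P] (Theorem 1.2 there). The substance is the "only if" in (1). The other assertions of that theorem are short deductions from Steinberg's results, both in [P] and here.

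Popov's proof is the only one I know of. After three lemmas and two corollaries, it proceeds as follows.

- It factors $\tau$ to reduce to a separable isogeny.
- It shows that the preimage in $\widehat G$ of a cross-section has a unique $r$-dimensional component, which is therefore stable under $\ker\tau$.
- It shows that this component is a cross-section in $\widehat G$. This uses normalization and a theorem on the fibres of quasi-finite morphisms to normal varieties.
- It obtains a contradiction because the centre has a fixed point in $\widehat G/\!\!/\widehat G$ but acts freely on $\widehat G$.

Part (3) is in [P, Corollary 1.4] for characteristic $0$. In positive characteristic it can also be deduced by combining (1) with a recent result of Cotner [C, §1.1]: the unipotent fibre of $\pi$ is generically non-reduced when the characteristic divides the order of the fundamental group. We use no result of [P] or [C].

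### What is new

The contribution is the proof. All the steps listed above are replaced by the divisibility argument of §3. There is no reduction to the separable case, no lifting of the cross-section, and no use of normality or of any form of Zariski's Main Theorem. The same argument gives (3) in every characteristic, so (2) has to be checked only for simply connected groups.

The idea is visible for $\mathrm{PGL}_2$, whose class functions are the polynomials in $f=\mathrm{tr}^2/\det$. On a cross-section $f$ is injective, but near its zero it is a unit times a square. This is possible only in characteristic $2$. In higher rank we cut the cross-section down to a curve on which the same thing happens. The idea of looking at the fibre where all fundamental characters vanish is Popov's.

## 2. Standard facts

Let $\widehat T\subset\widehat G$ be a maximal torus and put $T=\tau(\widehat T)$. The fundamental weights $\varpi_1,\dots,\varpi_r$ form a basis of the character group $X(\widehat T)$. Let $V_i$ be the simple $\widehat G$-module of highest weight $\varpi_i$, let $\chi_i\in k[\widehat G]$ be its character, and put $\chi=(\chi_1,\dots,\chi_r)\colon\widehat G\to\mathbb A^r$.

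We quote three theorems of Steinberg. They concern only the simply connected group, and Popov's proof relies on the same material.

- **(S1)** $k[\widehat G]^{\widehat G}$ is the polynomial ring $k[\chi_1,\dots,\chi_r]$ [S, Theorem 6.1].
- **(S2)** There is a morphism $\varepsilon\colon\mathbb A^r\to\widehat G$ with $\chi\varepsilon=\mathrm{id}$ whose image meets every regular class [S, Theorems 1.4, 7.9].
- **(S3)** If $d\chi$ is surjective at $g\in\widehat G$, then $g$ is regular [S, Theorems 1.5, 8.1].

We also use two textbook facts.

- **(A)** In an irreducible variety, every component of the common zero set of $s$ regular functions has codimension at most $s$ [H, §3.4].
- **(B)** An injective dominant morphism of irreducible varieties induces a finite purely inseparable extension of function fields [H, §4.6].

Finally we recall how $k[G]$ sits inside $k[\widehat G]$ (see [J, I.2.11 and II.1]). Let $F$ be the finite group $X(\widehat T)/X(T)$. Then $G=\widehat G/\mu$, where the scheme-theoretic kernel $\mu\subset\widehat T$ of $\tau$ is central and diagonalizable with character group $F$. In particular $\mu(k)=\operatorname{Hom}(F,k^\times)$. Write $n_i$ for the order of $\varpi_i$ in $F$. Since the $\varpi_i$ generate $F$,

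$$
\begin{aligned}
\tau\text{ is bijective}&\iff\text{every }n_i\text{ is a power of }p,\\
\tau\text{ is an isomorphism}&\iff\text{every }n_i\text{ equals }1.
\end{aligned}\tag{$*$}
$$

The weight spaces for translation by $\mu$ give an $F$-grading of the algebra $k[\widehat G]$, and its part of degree $0$ is $k[G]$. Being central, $\mu$ acts on the simple module $V_i$ through the single character $\varpi_i$. So every matrix coefficient of $V_i$, including $\chi_i$, is homogeneous of degree $\varpi_i$.

By (S1), the algebra $k[G]^G=k[G]\cap k[\chi_1,\dots,\chi_r]$ is therefore spanned by the monomials in the $\chi_i$ that have degree $0$ in $F$. In particular it contains the algebraically independent functions
$$f_i=\chi_i^{\,n_i}\qquad(1\le i\le r).$$

## 3. The divisibility argument

**Proposition.** *If $G$ contains a cross-section $S$, then every $n_i$ is a power of $p$. If $S$ is the image of a section, then every $n_i$ equals $1$.*

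*Proof.* Fix $i$, and write $n=n_i$ and $f=f_i$.

*Step 1: a curve on which $f$ is injective.* Let $x$ be the point of $S$ in the same fibre of $\pi$ as $\tau\varepsilon(0)$. All the $f_j$ vanish at $x$. Let $C$ be an irreducible component through $x$ of
$$\{s\in S: f_j(s)=0\text{ for all }j\ne i\}.$$
Since $\dim S\ge\dim G/\!\!/G\ge r$, fact (A) gives $\dim C\ge1$.

A monomial of degree $0$ either involves some $\chi_j$ with $j\neq i$, and then vanishes on $C$, or is a power of $f$. Hence every class function restricts on $C$ to a polynomial in $f$. Class functions separate the points of $S$, so $f\colon C\to\mathbb A^1$ is injective, and thus also dominant. By (B), the extension $k(C)/k(f)$ is purely inseparable of finite degree $q$, a power of $p$.

If $S$ is the image of a section $\sigma$, then each $h\in k[G]$ agrees on $S$ with the class function $h\circ\sigma\circ\pi$. In that case $k[C]=k[f]$ and $q=1$. So both assertions follow once we show that $n$ divides $q$.

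*Step 2: near $x$, the function $f$ is a unit times an $n$-th power.* Choose a point of $\widehat G$ over $x$. It acts invertibly on $V_i$, so some matrix coefficient $a$ of $V_i$ is nonzero there. The functions
$$b=a^n,\qquad u=\chi_i\,a^{n-1}$$
have degree $0$, so they lie in $k[G]$. They satisfy
$$u^n=b^{n-1}f,\qquad b(x)\ne0.$$

*Step 3: comparing exponents.* Restrict these functions to $C$. For $v,w\in k(C)^\times$, write $v\sim w$ if $v/w$ is a unit of the local ring $\mathcal O_{C,x}$. By Step 2, $u\neq0$ and $u^n\sim f$. By Step 1, $u^q\in k(f)$. So $u^q=f^mP(f)/Q(f)$ for an integer $m$ and polynomials $P,Q$ with nonzero constant terms. As $f(x)=0$, this gives $u^q\sim f^m$. Hence
$$f^{q}\sim u^{nq}\sim f^{mn}.$$
Since $f$ is a nonzero non-unit of $\mathcal O_{C,x}$, it follows that $q=mn$. ∎

## 4. Proof of the Theorem

**Part (1).** The "only if" follows from the Proposition and $(*)$.

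Conversely, suppose that $\tau$ is bijective, and put $S=\tau\varepsilon(\mathbb A^r)$. This set is irreducible. It is closed because $\varepsilon(\mathbb A^r)=\{g:\varepsilon\chi(g)=g\}$ is closed and the isogeny $\tau$ is a finite morphism.

For $g\in\widehat G$, the points $\tau(g)$ and $\tau\varepsilon\chi(g)$ lie in the same fibre of $\pi$, by (S1). So $S$ meets every fibre. Moreover $f_i(\tau\varepsilon(t))=t_i^{n_i}$ for $t\in\mathbb A^r$, and these values determine $t$ because each $n_i$ is a power of $p$. So $S$ meets each fibre only once.

**Part (3).** The "only if" follows from the Proposition and $(*)$. The "if" is (S1) together with (S2).

**Part (2).** Let $\sigma$ be a section. By (3) and (S1) we may take $G=\widehat G$ and $\pi=\chi$. Differentiating $\chi\sigma=\mathrm{id}$ shows that $d\chi$ is surjective at every point of the image of $\sigma$. By (S3), that image consists of regular elements.

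By (S2), every regular element $g$ is conjugate to some $\varepsilon(t)$, and necessarily $t=\chi(g)$. So any two regular elements in one fibre are conjugate. In particular every regular $g$ is conjugate to $\sigma\chi(g)$. ∎

## References

[C] S. Cotner, *Central isogenies and conjugacy classes in reductive groups*, arXiv:2607.00088 (2026).

[GS] P. Colmez and J.-P. Serre (eds.), *Grothendieck–Serre Correspondence*, bilingual edition, American Mathematical Society and Société Mathématique de France, 2004.

[H] J. E. Humphreys, *Linear Algebraic Groups*, Graduate Texts in Mathematics 21, Springer, 1975.

[J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Mathematical Surveys and Monographs 107, American Mathematical Society, 2003.

[P] V. L. Popov, *Cross-sections, quotients, and representation rings of semisimple algebraic groups*, Transformation Groups **16** (2011), 827–856; arXiv:0908.0826.

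[S] R. Steinberg, *Regular elements of semi-simple algebraic groups*, Publ. Math. IHÉS **25** (1965), 49–80.
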